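\documentclass[12pt]{article}
\usepackage{latexsym}
\usepackage{amsmath,amssymb}

\newcommand{\CP}{\mathbb{CP}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\W}{\mathcal{W}}
\renewcommand{\d}{\mathrm{d}}
\newcommand{\qed}{\hfill $\Box$\medskip}
\def\be{\begin{equation}}
\def\ee{\end{equation}}
\def\p{\partial}
\def\la{\lambda}
\def\g{\mathfrak{g}}
\numberwithin{equation}{section}
\newtheorem{theo}{Theorem}[section]

\begin{document}

\title{\bf Classification of the dispersionless systems arising from
Diff$(S^1)$ gauge theory}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We classify the reductions of the anti--self--dual Yang--Mills equations to two
dimensions whose fibres are not totally null. Any two--dimensional group of
conformal symmetries is allowed, and so are reductions which come from no group.
With the gauge group Diff$(S^1)$ each reduction is a dispersionless system in three
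dimensions, and we determine the Einstein--Weyl structures which it describes.
They depend only on a L\"owner system of order $d\leq 2$, and they are all hyperCR
if and only if $d=0$. The L\"owner systems which occur in flat space form ten
explicit families.
\end{abstract}

\section{From ASDYM reductions to L\"owner systems}

A gauge field whose gauge group consists of diffeomorphisms of a manifold $\Sigma$
can be read as a geometric structure on the product of its base with $\Sigma$.
Ward \cite{Wa90} used this to produce curved metrics from the flat
anti--self--dual Yang--Mills (ASDYM) equations. For one--dimensional $\Sigma$,
Dunajski and Sparling \cite{DS05} proved that the reduction by a null and a
non--null translation is the system
\be\label{hcr}
u_t+w_y+uw_x-wu_x=0,\qquad u_y+w_x=0,
\ee
which describes the hyperCR Einstein--Weyl structures in $2+1$ dimensions
\cite{D04}. The Euclidean counterpart is due to Calderbank \cite{C14}. He also
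showed that non--null reductions to two dimensions live on `spinor--vortex'
backgrounds, on which Diff$(\Sigma)$ gauge fields give Einstein--Weyl spaces, and he
left the systematic study of null reductions open. Reductions by many particular
groups are worked out in \cite{MW96}.

Here we treat all two--dimensional reductions at once: null or non--null,
abelian or non--abelian, with or without a symmetry group. Each one carries a
L\"owner system of order $d\leq 2$ (Theorem \ref{normal}), which determines exactly
the Einstein--Weyl structures that it describes (Theorem \ref{ew}). These are all
hyperCR if and only if $d=0$ (Theorem \ref{sharp}). In particular the result of
\cite{DS05} extends to every null reduction of every anti--self--dual background.
Our main result is the complete list of the L\"owner systems which occur in flat
space (Theorem \ref{list}). We also construct reductions which come from no group
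(Theorem \ref{nosym}), and Einstein--Weyl structures built from solutions of the
Ernst equation.

All statements are local and hold near a generic point. We work in the holomorphic
category, which covers real analytic data in signature $(2,2)$ by
complexification.

Let $M$ be a four--manifold with an anti--self--dual conformal structure. By a
{\em reduction} we mean a coframe $e^a=(\d y^1,\d y^2,\theta^1,\theta^2)$ in which
the following have components depending only on $y=(y^1,y^2)$:
\begin{itemize}
\item[(a)] some metric in the conformal class;
\item[(b)] the self--dual parts of $\d\theta^1$ and $\d\theta^2$.
\end{itemize}
The level sets of $y$ are the {\em fibres}, and $N$ is the surface with coordinates
$y$. The associated ansatz for a connection $\d+A$, with values in a Lie algebra
$\g$, is $A=A_a(y)e^a$. Its curvature is
\[
F_{ab}=e_a(A_b)-e_b(A_a)+[A_a,A_b]+A_3(\d\theta^1)_{ab}+A_4(\d\theta^2)_{ab},
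\]
and the ASDYM equations are the contractions of $F$ with the self--dual bivectors.
Thus (a) and (b) are exactly the conditions for these equations to be free of the
fibre coordinates for every $\g$. This is a direct reduction in the spirit of
\cite{CK89}; a related notion of generalised reduction appears in \cite{C14}.
A group of conformal symmetries acting locally freely with two--dimensional orbits
gives an example, as we may take an invariant coframe.

Choose a null tetrad $e_{j0},e_{j1}$, $j=1,2$, with components depending only on $y$,
so that $E_j=e_{j0}+\la e_{j1}$ span the $\alpha$--planes. The twistor distribution
on $M\times\CP^1$ is spanned by $\hat E_j=E_j+f_j\p_\la$, and
$[\hat E_1,\hat E_2]=\gamma^j\hat E_j$. The $TM$--component of this relation is
\[
[E_1,E_2]+f_1e_{21}-f_2e_{11}=\gamma^jE_j .
\]
It determines $f_j$ and $\gamma^j$ as polynomials in $\la$, with $f_j$ at most cubic.
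By (a) and (b) their coefficients depend only on $y$. Hence $\hat E_j$ projects to
a vector field $X_j=\Lambda_j+f_j\p_\la$ on $N\times\CP^1$, where $\Lambda_j$ is
tangent to $N$ and linear in $\la$. The ASDYM equations $F(E_1,E_2)=0$ become
\be\label{closure}
[L_1,L_2]=\gamma^jL_j,\qquad L_j=X_j+A(E_j).
\ee

The quadratic $q(\la)=(\d y^1\wedge\d y^2)(E_1,E_2)$ represents the self--dual part of
$\d y^1\wedge\d y^2$. The fibres are non--null if and only if $q$ has distinct roots.
They are totally null if and only if $q\equiv0$, or $\Lambda_1=\Lambda_2=0$ for some
$\la$. {\em We exclude totally null fibres throughout}; Section \ref{secew} shows
that they give no conformal structure. In the remaining case, which we call
{\em null}, $q$ has a double root at which $\Lambda_1,\Lambda_2$ span a line.
The reduction of \cite{DS05} is null.

\begin{theo}\label{normal}
There are coordinates $r^1,r^2$ on $N$, a M\"obius change of $\la$ depending on the
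point of $N$, and a gauge, in which the Lax pair takes one of the following forms.

{\em (i)} For non--null fibres, after rescaling,
\be\label{lax}
L_i=\p_i+\frac{a_i\p_\la+V_i}{\la-p_i},\qquad V_i=\p_iV,
\ee
where the functions $a_i$ and $p_1\neq p_2$ are fixed by the reduction and satisfy
\be\label{gt}
\p_jp_i=\frac{a_j}{p_i-p_j},\qquad \p_ja_i=-\frac{2a_ia_j}{(p_i-p_j)^2},\qquad i\neq j.
\ee
The reduced equation for the $\g$--valued function $V$ is
\be\label{master}
(p_2-p_1)V_{12}+\frac{a_1V_2+a_2V_1}{p_2-p_1}+[V_1,V_2]=0.
\ee

{\em (ii)} For null fibres,
\be\label{nulllax}
L_1=(\la-p)\p_1+\p_2+B_1,\qquad L_2=(\la-p)\p_2+B_2,
\ee
where $p=p(r^1)$ is fixed, and the unknowns $B_j$ are $\g$--valued and linear in $\la$.
\end{theo}
{\bf Proof.} Take the roots of $q$ to be finite. Then $\Lambda_1,\Lambda_2$ are the
images of a basis of $TN$ under $\la-J$, where $J$ is an endomorphism whose
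eigenvalues are these roots.

(i) Choose coordinates along the eigendirections of $J$. After a change of the basis
$E_j$ we have $X_i=(\la-p_i)\ell_i$, where
\[
\ell_i=\p_i+\Big(\frac{a_i}{\la-p_i}+m_i\Big)\p_\la
\]
and $m_i$ is quadratic in $\la$. The $\ell_i$ span an integrable distribution, so
they commute. Move an integral surface which avoids $\la=p_1,p_2$ to $\la=\infty$.
The $m_i$ are then linear, and the terms of $[\ell_1,\ell_2]$ which do not decay at
infinity show that the fields $\p_i+m_i\p_\la$ commute. An affine change of $\la$
therefore removes $m_i$.

Since $\gamma^1,\gamma^2$ are polynomials, $\ell_j(\la-p_i)$ vanishes at $\la=p_i$
for $j\neq i$. This is the first equation in (\ref{gt}). The second is the residue
of $[\ell_1,\ell_2]$ at $p_i$.

Write $A(E_i)/(\la-p_i)=U_i+V_i/(\la-p_i)$. At $\la=\infty$ equation
(\ref{closure}) says that $U$ is flat, so we gauge it away. By (\ref{gt}), the
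product of $(\la-p_1)(\la-p_2)$ with the commutator of the rescaled pair is
\[
(\la-p_1)\p_1V_2-(\la-p_2)\p_2V_1+\frac{a_1V_2+a_2V_1}{p_2-p_1}+[V_1,V_2].
\]
The coefficient of $\la$ gives the potential $V$, and the rest is (\ref{master}).

(ii) Now $J$ is a Jordan block with eigenvalue $p$. We can write
$p-J=\d r^1\otimes\p_2$ in suitable coordinates, so that
\be\label{jordan}
X_1=(\la-p)\p_1+\p_2+f_1\p_\la,\qquad X_2=(\la-p)\p_2+f_2\p_\la .
\ee
Translate $\la$ to make $p=0$. The $\p_1$ and $\p_2$ components of
$[X_1,X_2]=\gamma^jX_j$ are $-f_2=\la\gamma^1$ and $f_1=\gamma^1+\la\gamma^2$.
So at $\la=0$ we have $f_2=0$ and $\gamma^1=f_1=-\p_\la f_2$. The $\p_\la$ component
at $\la=0$ then reads $-f_1^2=f_1^2$. Hence $\la$ divides $f_1$, and $\la^2$ divides
$f_2$. The span of $X_1,X_2$ is generated by
\[
\p_1+\Big(\frac{f_1}{\la}-\frac{f_2}{\la^2}\Big)\p_\la,\qquad
\p_2+\frac{f_2}{\la}\p_\la ,
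\]
whose coefficients are quadratic polynomials. This is a flat projective connection,
so a M\"obius change makes $\la$ a first integral. Repeating the first step with
this $\la$ gives (\ref{jordan}) with $f_j=0$. The $\p_1$ component of the closure
relation now gives $\gamma^1=\p_2p$, and its $\p_2$ component at $\la=p$ gives
$\gamma^1=-\p_2p$. Thus $\p_2p=0$. \qed

Equations (\ref{gt}) are the Gibbons--Tsarev system \cite{GTs}. In case (i) they
play the role of the spinor--vortex equations of \cite{C14}, whose twistor theory
was developed in \cite{DF06}. Lax pairs such as (\ref{lax}) have a variable spectral
parameter in the sense of \cite{BZM}, and those attached to rational functions were
studied in \cite{KK}.

A {\em L\"owner system of order $d$} is a family of commuting vector fields
\[
\ell_i=\p_i+\frac{a_i}{\la-p_i}\p_\la,\qquad i=1,\dots,d,
\]
on $N_0\times\CP^1$, where $N_0$ has coordinates $r^1,\dots,r^d$, the $p_i$ are
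distinct, and $a_i\neq0$. It defines the foliation
\be\label{omega}
\omega=\d\la-\sum_{i\leq d}\frac{a_i\,\d r^i}{\la-p_i}=0 .
\ee
Two systems are {\em equivalent} if their foliations are related by a change of
coordinates and an $r$--dependent M\"obius transformation.

Every reduction has a L\"owner system. In case (i) we keep those $\ell_i$ for which
$a_i\not\equiv0$, and number them first. By (\ref{gt}) they do not involve the
discarded coordinates. In case (ii) we put $d=0$ and $\omega=\d\la$.

\section{From L\"owner systems to Einstein--Weyl structures}\label{secew}

The null planes of a conformal three--manifold $\W$ are the kernels of a one--form
$\Theta(\la)$ which is quadratic in $\la$ and has linearly independent coefficients.
Conversely, any such form defines a conformal structure through its discriminant.
By Hitchin's correspondence \cite{H82}, the Einstein--Weyl connections of this
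structure correspond to integrable rank two distributions on $\W\times\CP^1$ which
project to the planes $\ker\Theta(\la)$. We call such a distribution the twistor
distribution, and its first integrals twistor functions. Its leaf space is the
mini--twistor space.

We say that $\W$ is {\em subordinate} to a L\"owner system if there are a submersion
$\W\to N_0$ and a choice of the projective coordinate $\la$ for which (\ref{omega})
annihilates the twistor distribution. The mini--twistor space then has a foliation
which touches each twistor line at $d$ points. For $d=0$ the condition is that $\la$
be a twistor function, which is the definition of a hyperCR structure.

Let $\g$ be the algebra of vector fields on a one--dimensional manifold $\Sigma$ with
coordinate $x$. The $L_j$ become vector fields on $\W\times\CP^1$, where
$\W=N\times\Sigma$. Let $\Theta$ be the contraction of $\d y^1\wedge\d y^2\wedge\d x$
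with the pair (\ref{closure}). We call a solution {\em non--degenerate} if the
coefficients of $\Theta$ are independent. This never happens for totally null fibres,
because then either $\Theta(\p_x)\equiv0$, or $\Theta$ vanishes for some $\la$.

In case (i), putting $V=v\p_x$ gives the dispersionless equation
\be\label{pde}
(p_2-p_1)v_{12}+\frac{a_1v_2+a_2v_1}{p_2-p_1}+v_1v_{2x}-v_2v_{1x}=0,
\ee
and $\Theta=(\la-p_1)(\la-p_2)\d x-(\la-p_2)v_1\d r^1-(\la-p_1)v_2\d r^2$.
Non--degeneracy means $v_1v_2\neq0$, and the conformal structure is
\be\label{metric}
h=\big((p_2-p_1)\d x-v_1\d r^1+v_2\d r^2\big)^2+4v_1v_2\,\d r^1\d r^2 .
\ee
In case (ii), putting $B_j=b_j\p_x$ gives
\be\label{nulltheta}
\Theta=(\la-p)^2\d x+\big(b_2-(\la-p)b_1\big)\d r^1-(\la-p)b_2\,\d r^2 ,
\ee
and non--degeneracy means $b_2(p)\neq0$.

\begin{theo}\label{ew}
For any reduction, each non--degenerate solution with gauge group
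{\em Diff}$(\Sigma)$ defines an Einstein--Weyl structure subordinate to the L\"owner
system of the reduction. Every Einstein--Weyl structure subordinate to this system
arises locally in this way.
\end{theo}
{\bf Proof.} By (\ref{closure}) the $L_j$ span an integrable distribution. It projects
to $\ker\Theta$ and is annihilated by $\omega$. This proves the first statement.

Conversely, let $\W$ be subordinate to the system. Fix $o\in\W$, and a point $n\in N$
with the same image in $N_0$. We shall construct a map $(r^1,r^2):\W\to N$ which
sends $o$ to $n$ and puts the twistor distribution in the required form.

(i) For $i\leq d$ the function $r^i$ is given. The residue of $\omega$ at $p_i$ shows
that $\d r^i$ is proportional to $\Theta(p_i)$.

Let $i>d$. Choose a first integral $\phi$ of the L\"owner system near $\la=p_i(n)$,
with $\phi_\la\neq0$. By (\ref{gt}) the value $\phi(p_i)$ is a function $g(r^i)$ of
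$r^i$ alone. On $\W\times\CP^1$, near $(o,p_i(n))$, choose a twistor function $\psi$
independent of $\phi$, with $\psi=r^i(n)$ and $\psi_\la=0$ at that point. The equation
$\phi=g(\psi)$ can be solved for $\la$ as a function on $\W$. Define $r^i$ to be the
value of $\psi$ at this solution. The solution is then $\la=p_i(r)$, since both have
the same value of $\phi$. Its graph is a union of twistor leaves, and $r^i$ is
constant on each of them. So $\d r^i$ is again proportional to $\Theta(p_i)$, and it
is non--zero at $o$.

As $p_1\neq p_2$, we can complete $r^1,r^2$ to coordinates $(r^1,r^2,x)$. The quadratic
$\Theta(\p_x)$ vanishes at $p_1$ and $p_2$, and $\Theta(\p_i)$ vanishes at $p_j$ for
$j\neq i$. Hence, up to scale,
\[
\Theta=(\la-p_1)(\la-p_2)
\Big(\d x-\sum_i\Big(u_i+\frac{v_i}{\la-p_i}\Big)\d r^i\Big)
\]
for some functions $u_i,v_i$. The twistor distribution is annihilated by $\Theta$ and
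$\omega$, so it is spanned by $\ell_i+(u_i+v_i/(\la-p_i))\p_x$. These fields commute
by integrability, and they are the reduced Lax pair in a general gauge.

(ii) Here $\la$ is a twistor function. Choose an independent one, $\psi$, with
$\psi=r^1(n)$ and $\psi_\la=0$ at $(o,p(n))$. The differential $\d_\W\psi$ at fixed
$\la$ is proportional to $\Theta$. Define $r^1$ implicitly by
$r^1=\psi|_{\la=p(r^1)}$, and put $\nu=\psi_\la|_{\la=p(r^1)}$. Then
\[
\d_\W\psi=(1-\nu p')\d r^1+(\la-p)(\d\nu-\psi_{\la\la}p'\d r^1)+O\big((\la-p)^2\big).
\]
Since $\Theta(p)$ and $\Theta_\la(p)$ are independent, so are $\d r^1$ and $\d\nu$. Set
\[
r^2=r^2(n)-\int_0^\nu\frac{\d\sigma}{1-\sigma p'(r^1)},
\]
and choose any third coordinate $x$. Up to scale,
$\Theta=(\la-p)^2\d x+\Theta_1\d r^1+\Theta_2\d r^2$, where $\Theta_2(p)=0$ and
$\p_\la\Theta_2(p)=-\Theta_1(p)$. Therefore $b_2=-\Theta_2/(\la-p)$ and
$b_1=(b_2-\Theta_1)/(\la-p)$ are linear polynomials, and $\Theta$ has the form
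(\ref{nulltheta}). The twistor distribution is spanned by (\ref{nulllax}). \qed

For non--null fibres the first statement is due to Calderbank, in different
variables, and he also proved a converse for hyperCR spaces \cite{C14}. Families of
equations for hyperCR structures, close to our cases with $d=0$, appear in
\cite{KP17}. Together with \cite{D04}, Theorem \ref{ew} shows that every reduction
with $d=0$ describes the same geometries as (\ref{hcr}). No other reduction does.

\begin{theo}\label{sharp}
The Einstein--Weyl structures obtained from a reduction are all hyperCR if and only
if $d=0$. If $d>0$, some of them are not hyperCR on any open set.
\end{theo}
{\bf Proof.} Let $a_1\neq0$, and consider non--degenerate solutions of (\ref{pde})
which are independent of $x$. Suppose that one of them is hyperCR on an open set.
There is then a twistor function $\mu$ which is a M\"obius function of $\la$.

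A hyperCR fibration is determined by a weighted function whose square is a constant
multiple of the scalar curvature \cite{GT98,CP00}, so there are at most two of them.
The symmetry $\p_x$ must therefore preserve the fibration, and $\mu_x$ is a function
of $\mu$. It follows that $\rho=\mu_x/\mu_\la$ is independent of $x$. It is a
quadratic polynomial in $\la$.

The residue of $L_1\mu=0$ at $p_1$ gives
\be\label{v1}
a_1+v_1\rho(p_1)=0 .
\ee
In particular $\rho(p_1)\neq0$. The fields $\p_x-\rho\p_\la$ and $\p_1+\tau\p_\la$,
where $\tau=(a_1+v_1\rho)/(\la-p_1)$, both annihilate $\mu$. Their commutator is a
multiple of $\p_\la$, so it vanishes:
\[
\p_1\rho=\rho\tau_\la-\tau\rho_\la .
\]
In view of (\ref{v1}), this is a closed system of rational ODEs for the three
coefficients of $\rho$. The four quantities $\p_1^kv_1$, $0\leq k\leq3$, are thus
rational functions of these three coefficients, over the field of meromorphic
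functions on $N$. They satisfy a non--trivial polynomial relation which does not
depend on the solution. By analyticity it holds on the whole domain of $v$.

However, for $v_x=0$ equation (\ref{pde}) is linear, and its Goursat problem allows
$v$ to be prescribed on the two coordinate lines through any point. We can choose
data with $v_1v_2\neq0$ which violate the relation. \qed

\section{The reductions in flat space}

A L\"owner system can be given by a first integral $\phi(\la)$ which depends on $d$
parameters. One takes $p_i$ to be the critical points which move their critical
values, and puts
\be\label{recover}
r^i=\phi(p_i),\qquad a_i=-1/\phi_{\la\la}(p_i).
\ee

\begin{theo}\label{list}
The L\"owner system of any reduction of the flat ASDYM equations is equivalent to
one of those given by {\em(\ref{recover})} and the following table.
\[
\begin{array}{c|c|l}
d&\mbox{\rm poles of }\d\phi&\phi\\ \hline
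0&(2)&\la\\ \hline
1&(3)&\la^2+s_1\\
1&(2,1)&\la+\log(\la-s_1)\\
1&(1,1,1)&\sum_{k=1}^2c_k\log(\la-s_k),\quad \sum c_ks_k=0\\ \hline
2&(4)&\la^3+s_1\la+s_2\\
2&(3,1)&\la^2+s_2+\log(\la-s_1)\\
2&(2,2)&\la+s_2/(\la-s_1)+\varepsilon\log(\la-s_1)\\
2&(2,1,1)&\la+c_1\log(\la-s_1)+c_2\log(\la-s_2)\\
2&(1,1,1,1)&\sum_{k=1}^3c_k\log(\la-s_k),\quad \sum c_ks_k=0\\
2&\mbox{\rm exceptional}&K_3^2/K_2^3,\quad K_3^2/K_2^3=1+\la^{-2}+O(\la^{-4})
\end{array}
\]
The parameters are the $s_k$, or the coefficients of the monic polynomials $K_n(\la)$
of degree $n$. The $c_k$ are non--zero constants, with non--zero sum in the rows
$(1,1,1)$ and $(1,1,1,1)$, and $\varepsilon\in\{0,1\}$.

Every row, with any such constants, arises from a two--dimensional group of conformal
symmetries.
\end{theo}

The proof uses the classification of foliations of low degree. A foliation $\F$ of
codimension one and degree $d$ on $\CP^3$ is given by an integrable form
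$\Omega=\sum\Omega_k\d z_k$, where the $\Omega_k$ are coprime homogeneous polynomials
of degree $d+1$ and $\sum z_k\Omega_k=0$. It touches a generic line at $d$ points.

The space of such foliations has two irreducible components for $d=1$ \cite{J79}, and
six for $d=2$ \cite{CL96}; see also \cite[Section 6]{LPT}. In all but two of these
eight components, the generic member is defined by a form $\sum c_k\d P_k/P_k$ with
$\sum\deg P_k=d+2$. The other two have $d=2$. One consists of the pull--backs of plane
foliations by linear projections. The other is the closure of the $PGL(4,\C)$--orbit
of the {\em exceptional} foliation, which has the first integral $K_3^2/K_2^3$, where
\be\label{exc}
K_2=z_2^2-2z_1z_3,\qquad K_3=z_2^3-3z_1z_2z_3+3z_0z_3^2 .
\ee
Its generic leaves are orbits of a two--dimensional non--abelian group.

\medskip\noindent
{\bf Proof.} For $d=0$ there is nothing to classify, and this case is realised in
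\cite{DS05}. Let $d>0$.

{\em Step 1: the foliation is algebraic.} The twistor space of a small ball $M$ is a
neighbourhood of a line in $\CP^3$. The form $\prod_{i\leq d}(\la-p_i)\,\omega$ has no
zeros, is integrable, and annihilates the twistor distribution. It therefore defines
a regular foliation of this neighbourhood, with $d$ simple tangencies on each line.
The ratios of its coefficients are meromorphic. Every meromorphic function on a
connected neighbourhood of a line in $\CP^3$ is rational \cite{B68,HM68}. So the
foliation extends to a foliation $\F$ of degree $d$ on $\CP^3$.

{\em Step 2: either $\F$ is exceptional, or $\Omega/P$ is closed for some homogeneous
polynomial $P$ of degree $d+2$.} The existence of $P\neq0$ with
$P\,\d\Omega=\d P\wedge\Omega$ is a Zariski closed condition on $\Omega$, since $P$
ranges over a projective space. It holds with $P=\prod P_k$ for the logarithmic forms
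above, and hence throughout their components. It remains to examine the other two
components, so let $d=2$.

As $a_1a_2\neq0$, the fields $X_1,X_2$ are independent for all $\la$. The two vector
fields along the fibres of $M\to N$, lifted at constant $\la$, are therefore
independent modulo the twistor distribution. They are annihilated by $\omega$, so they
trivialise $T\F$ along each line of $M$.

Let $\mathfrak h$ be the space of global vector fields on $\CP^3$ tangent to $\F$.
Suppose that an element of $\mathfrak h$ is a combination, with rational coefficients,
of others which are generically independent. By the triviality of $T\F$ these
coefficients are constant along an open family of lines, and hence constant. Since
$T\F$ has rank two, $\dim\mathfrak h\leq2$. A linear pull--back has
$\dim\mathfrak h\geq4$, from the fields directed towards the centre of the projection.
This inequality is a closed condition, so that component is excluded.

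The orbit of the exceptional foliation has dimension at most $13$. If $\F$ is on its
boundary, then the orbit of $\F$ has smaller dimension, and its stabiliser has
dimension at least three. Some linear vector field $Y\notin\mathfrak h$ then satisfies
$\mathcal L_Y\Omega=c\,\Omega$. Put $P=\Omega(Y)\neq0$. Contracting
$\Omega\wedge\d\Omega=0$ with $Y$ gives $P\,\d\Omega=\d P\wedge\Omega$.

{\em Step 3: normal forms.} Suppose that $\d\phi=\Omega/P$ is closed. Its pull--back to
$M\times\CP^1$ is proportional to $\omega$, so it descends to $N_0\times\CP^1$. The
surface $P=0$ is invariant, so a generic line meets it at points where the line is
transverse to $\F$. On this line $\d\phi$ has simple zeros at the $p_i$, and poles of
total order $d+2$. The orders are locally constant, and the residues are constant
because the form is closed.

A pole of the highest order traces out a leaf. As in the proof of Theorem
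\ref{normal}, we can put it at $\la=\infty$ and keep the L\"owner form. Then
\be\label{loew}
\p_i\phi=-\frac{a_i\phi_\la}{\la-p_i}=O(\phi_\la/\la).
\ee
So in the expansion of $\phi$ at infinity, all coefficients down to and including the
order of $\phi_\la$ are constant. Normalising them by constant affine changes of $\la$
and $\phi$ gives the row of the table with the given orders of poles.

If $\F$ is exceptional, put the leaf $z_3=0$ at infinity. By (\ref{exc}),
$K_3^2-K_2^3$ equals $z_3^2$ times a quartic, whose restriction to $z_3=0$ is
$6z_0z_2^3-3z_1^2z_2^2$. On a generic line $K_3^2/K_2^3-1$ therefore has a zero of order
exactly two at infinity. By (\ref{loew}) the coefficients of $\la^{-2}$ and $\la^{-3}$
are constant, and we normalise them to $1$ and $0$.

In every case (\ref{loew}) gives
$\p_j[\phi(p_i)]=-\delta_{ij}a_i\phi_{\la\la}(p_i)$, which is non--zero for $i=j$. The
critical values are thus coordinates on $N_0$, and so are the $d$ parameters in the
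table. Using the critical values as $r^i$ gives (\ref{recover}).

{\em Step 4: every row occurs.} Let a group $H$ be generated by
$Y_1,Y_2\in\mathfrak{sl}(4,\C)$, and put $\Omega_H=\det(Z,Y_1Z,Y_2Z,\d Z)$ for
$Z\in\C^4$. The restriction of $\Omega_H$ to a line is proportional to $q\,\d\la$. So if
$\Omega_H\neq0$, the generic orbits in $M$ are surfaces with $q\not\equiv0$.

These surfaces are totally null only if every line has a point at which both $Y_j$ are
tangent to it. Points where the $Y_j$ do not both vanish account for at most a
three--parameter family of lines. So the $Y_j$ would have to vanish on a common plane,
and $\Omega_H$ would be divisible by the square of a linear form. If it is not, $H$
gives a reduction, and $\F$ is the foliation by the orbits of $H$.

The exceptional group satisfies this condition. For the other rows take a partition
$(n_k)$ of $4$, and identify $\C^4$ with the algebra $\bigoplus_k\C[T]/(T^{n_k})$. (Its
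units form one of the Painlev\'e groups of \cite{MW96}.) Let $\chi$ be a linear form on
this algebra with $\chi(1)=0$, and let $H$ act by multiplication, with Lie algebra
$\ker\chi/\C1$. Then $\Omega_H$ is a constant multiple of $D(Z)\chi(\d Z/Z)$, where $D(Z)$
is the determinant of multiplication by $Z$.

The form $\chi(\d Z/Z)$ is closed and has no zeros where $Z$ is invertible. If
$\chi(T^{n_k-1})\neq0$ in the $k$th summand, it has a pole of order $n_k$ on the plane
where the $k$th component of $Z$ is not invertible. The residue there is the value of
$\chi$ on the unit of that summand. If this holds for all $k$, we obtain the five rows
with $d=2$, with any allowed residues. If instead $\chi$ vanishes on one summand with
$n_k=1$, we obtain the three rows with $d=1$. In neither case is $\Omega_H$ divisible by
a square. \qed

Theorems \ref{ew} and \ref{list} together describe all Einstein--Weyl structures which
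Diff$(\Sigma)$ reductions of flat space can produce. The alternative in Step 2 is
essentially contained in \cite{CL96}; what is particular to our setting is that the
linear pull--backs do not occur.

The constants in the table cannot be removed. Consider the row $(1,1,1,1)$, with
residues which are not all commensurable. The group $H$ is then Zariski dense in the
diagonal torus, so $\F$ has no non--constant rational first integral. If the L\"owner
system is equivalent to one with first integral $\tilde\phi$ in the same row, then
$\d\tilde\phi/\d\phi$ is a meromorphic first integral near a line, and so it is
constant. The four residues, up to order and a common factor, are therefore invariants.
Flat space thus gives a two--parameter family of inequivalent L\"owner systems.

\section{Reductions to the Ernst equation}

Although symmetry groups realise every row of the table, they do not account for all
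reductions. Connections which are built from two--dimensional soliton equations, but
lack two symmetries, were found in \cite{GM}. The following result identifies the
foliations behind all reductions with $d=2$.

\begin{theo}\label{nosym}
A foliation of degree two on $\CP^3$ comes from a reduction if and only if its tangent
planes at the two points where it touches a generic line are distinct. This holds for
the pencil of quadrics
\be\label{pencil}
\phi=\frac{c_0z_0^2+c_1z_1^2+c_2z_2^2+c_3z_3^2}{z_0^2+z_1^2+z_2^2+z_3^2},
\qquad c_k\ \mbox{distinct}.
\ee
The resulting reduction belongs to the row $(2,2)$ with $\varepsilon=0$, and it is not a
symmetry reduction.
\end{theo}
{\bf Proof.} The pairs formed by a regular point of $\F$ and a line tangent to $\F$ at
that point make up a smooth four--fold. Its projection to the space of lines has reduced
generic fibres, so a generic line has two simple tangencies, at $\la=p_1,p_2$. Let $r^i$
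be the value of a local first integral at the $i$th of them.

The null covector $\d r^i$ on $M$ is the product of two spinors, given by the point of
tangency and by the tangent plane there. Hence $\d r^1$ and $\d r^2$ are independent, and
they are orthogonal exactly when the two planes coincide. A reduction with $d=2$ has
non--null fibres, which proves that the condition is necessary.

Assume that the planes are distinct. Pull $\Omega$ back to $M\times\CP^1$ and divide by
the coefficient of $\d\la$. The result has the form (\ref{omega}), plus a one--form on $M$
which is quadratic in $\la$. As in Theorem \ref{normal}, we remove the latter by moving a
leaf to infinity and making an affine change of $\la$. If $\xi$ is a vector field on $M$
annihilating $r^1$ and $r^2$, then $\mathcal L_\xi\omega$ is proportional to $\omega$ and has
no $\d\la$ term. It therefore vanishes, and $a_i,p_i$ depend only on $r$.

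The level sets of $r$ are non--null, and $\d r^i$ annihilates the $\alpha$--plane $\la=p_i$.
So the $\alpha$--planes are spanned by
\[
E_i=(\la-p_i)e_i+\zeta_i,\qquad e_i(r^j)=\delta_i^j,\quad \zeta_i(r^j)=0 .
\]
The coframe $(\d r^1,\d r^2,\theta^1,\theta^2)$ dual to $(e_1,e_2,\zeta_1,\zeta_2)$ satisfies
(a). The twistor distribution is spanned by $\hat E_i=E_i+a_i\p_\la$. The coefficients
$\gamma^j$ are determined by the projections of these fields to $N\times\CP^1$, so they depend
only on $r$ and $\la$. Since $\theta^j(\hat E_i)=\delta^j_i$, we have
$\d\theta^j(E_1,E_2)=-\gamma^j$. This is (b).

Now consider (\ref{pencil}). If the two planes always coincided, then by varying the line
within a generic tangent plane we would find infinitely many points of tangency on that
plane. But a plane $\sum\pi_kz_k=0$ with all $\pi_k\neq0$ touches the quadric with parameter
$\phi$ only if $\sum\pi_k^2/(c_k-\phi)=0$, and then only at $z_k=\pi_k/(c_k-\phi)$. There are at
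most three such points, so the condition holds. On a generic line $\phi$ has two simple
poles, which identifies the row.

The generators of a symmetry reduction are tangent to $\F$. A linear vector field tangent to
(\ref{pencil}) multiplies both quadratic forms by the same constant. After subtracting a
multiple of the identity, its matrix is skew and commutes with $\mathrm{diag}(c_k)$, so it is
zero. \qed

For this row $\phi=\la+R^2/(\la-s_1)$, and (\ref{recover}) gives
\[
r^{1,2}=s_1\pm2R,\qquad p_{1,2}=s_1\pm R,\qquad a_{1,2}=\mp R/2 .
\]
Equation (\ref{master}) says that the connection with components $(-V_1/R,V_2/R)$ is flat.
For a matrix group we can therefore write $V_1=-RG^{-1}\p_1G$ and $V_2=RG^{-1}\p_2G$, and the
existence of the potential $V$ becomes the Ernst equation
\be\label{ernst}
\p_1(RG^{-1}\p_2G)+\p_2(RG^{-1}\p_1G)=0,\qquad R=\tfrac14(r^1-r^2).
\ee
For the gauge group Diff$(\Sigma)$ we obtain instead
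\be\label{differnst}
2(r^1-r^2)v_{12}+v_1-v_2=4(v_1v_{2x}-v_2v_{1x}).
\ee

The projective embedding of $\mathfrak{sl}(2)$, which was applied to the KdV equation in
\cite{DS05}, turns each unimodular $2\times2$ solution of (\ref{ernst}) into a solution of
(\ref{differnst}):
\[
V_i=\begin{pmatrix}V_i^0&V_i^+\\ V_i^-&-V_i^0\end{pmatrix}
\quad\longmapsto\quad v_i=V_i^-+2xV_i^0-x^2V_i^+ .
\]
Only $v_1$ and $v_2$ enter (\ref{metric}), so no integration is needed. In particular, the
Ernst data of cylindrical or colliding plane gravitational waves give Lorentzian
Einstein--Weyl structures wherever $v_1v_2\neq0$.

We close with two limitations. The table has repetitions when the residues are commensurable,
since for instance $\phi$ and $\log\phi$ define the same foliation. Also, Theorem \ref{sharp}
separates $d=0$ from $d>0$, but we have not shown that inequivalent L\"owner systems of positive
order always give different classes of Einstein--Weyl structures.

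\begin{thebibliography}{99}
\bibitem{B68} W. Barth, Fortsetzung meromorpher Funktionen in Tori und komplex--projektiven
R\"aumen, Invent. Math. {\bf 5} (1968) 42--62.
\bibitem{BZM} S. P. Burtsev, V. E. Zakharov and A. V. Mikhailov, Inverse scattering method with
variable spectral parameter, Theor. Math. Phys. {\bf 70} (1987) 227--240.
\bibitem{C14} D. M. J. Calderbank, Integrable background geometries, SIGMA {\bf 10} (2014) 034.
\bibitem{CP00} D. M. J. Calderbank and H. Pedersen, Selfdual spaces with complex structures,
Einstein--Weyl geometry and geodesics, Ann. Inst. Fourier {\bf 50} (2000) 921--963.
\bibitem{CL96} D. Cerveau and A. Lins Neto, Irreducible components of the space of holomorphic
foliations of degree two in $\CP(n)$, $n\geq3$, Ann. of Math. {\bf 143} (1996) 577--612.
\bibitem{CK89} P. A. Clarkson and M. D. Kruskal, New similarity reductions of the Boussinesq
equation, J. Math. Phys. {\bf 30} (1989) 2201--2213.
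\bibitem{DF06} S. K. Donaldson and J. Fine, Toric anti--self--dual 4--manifolds via complex
geometry, Math. Ann. {\bf 336} (2006) 281--309.
\bibitem{D04} M. Dunajski, A class of Einstein--Weyl spaces associated to an integrable system of
hydrodynamic type, J. Geom. Phys. {\bf 51} (2004) 126--137.
\bibitem{DS05} M. Dunajski and G. Sparling, A dispersionless integrable system associated to
Diff$(S^1)$ gauge theory, arXiv:nlin/0503030.
\bibitem{GT98} P. Gauduchon and K. P. Tod, Hyper--Hermitian metrics with symmetry, J. Geom. Phys.
{\bf 25} (1998) 291--304.
\bibitem{GTs} J. Gibbons and S. P. Tsarev, Conformal maps and reductions of the Benney equations,
Phys. Lett. A {\bf 258} (1999) 263--271.
\bibitem{GM} F. Guil and M. Ma\~nas, Two--dimensional integrable systems and self--dual
Yang--Mills equations, arXiv:hep-th/9307021.
\bibitem{HM68} H. Hironaka and H. Matsumura, Formal functions and formal embeddings, J. Math. Soc.
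Japan {\bf 20} (1968) 52--82.
\bibitem{H82} N. J. Hitchin, Complex manifolds and Einstein's equations, in {\em Twistor Geometry
and Non--Linear Systems}, Lecture Notes in Math. 970, Springer, 1982.
\bibitem{J79} J.-P. Jouanolou, {\em \'Equations de Pfaff alg\'ebriques}, Lecture Notes in Math. 708,
Springer, 1979.
\bibitem{KK} A. Kokotov and D. Korotkin, A new hierarchy of integrable systems associated to
Hurwitz spaces, arXiv:math-ph/0112051.
\bibitem{KP17} B. Kruglikov and A. Panasyuk, Veronese webs and nonlinear PDEs, J. Geom. Phys.
{\bf 115} (2017) 45--60.
\bibitem{LPT} F. Loray, J. V. Pereira and F. Touzet, Foliations with trivial canonical bundle on
Fano 3--folds, arXiv:1112.3871.
\bibitem{MW96} L. J. Mason and N. M. J. Woodhouse, {\em Integrability, Self--Duality, and Twistor
Theory}, Oxford University Press, 1996.
\bibitem{Wa90} R. S. Ward, The $SU(\infty)$ chiral model and self--dual vacuum spaces, Class.
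Quantum Grav. {\bf 7} (1990) L217--L222.
\end{thebibliography}

\end{document}
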